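\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\one}{{\mathbf{1}}}

\begin{document}

\title[Unique factorization for Hadamard products]{Unique factorization and the degree of Hadamard products of linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all tuples of linear spaces whose Hadamard product obeys the degree formula of Bocci, Carlini and Kileel. In particular, the formula holds for generic spaces whenever their product does not fill the ambient space. The proof rests on a unique factorization theorem, which gives the degree of every Hadamard product of linear spaces without base points. Reciprocal linear spaces are treated as well.
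\end{abstract}

\keywords{Hadamard products, linear spaces, identifiability, cross-ratios, reciprocal linear spaces}
\subjclass[2020]{14N05, 14N20, 14M99}

\maketitle

\section{Introduction}

Two points of $\PP^n$ can be multiplied coordinate by coordinate, as long as the result is not the zero vector:
\[
[a_0:\dots:a_n]\star[b_0:\dots:b_n]=[a_0b_0:\dots:a_nb_n].
\]
The Hadamard product $X\star Y$ of two varieties is the closure of the set of all $p\star q$ with $p\in X$ and $q\in Y$. The operation comes from algebraic statistics (\cite{CMS,CTY}) and is the subject of the monograph \cite{BC}. A basic problem is to find the dimension and the degree of a product (\cite{FOW}).

Let $L_1,\dots,L_r\subset\PP^n$ be linear spaces of dimensions $m_1,\dots,m_r\geq1$, and let $m=\sum m_i$. Suppose that the list consists of $k$ generic spaces, of dimensions $a_1,\dots,a_k$, repeated $r_1,\dots,r_k$ times. Bocci, Carlini and Kileel proved in \cite[Theorem 6.8]{BCK} that the product has dimension $m$ and that
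\begin{equation}\label{formula}
\deg(L_1\star\dots\star L_r)=\frac{1}{r_1!\cdots r_k!}\binom{m}{m_1,\dots,m_r},
\end{equation}
provided that $n\geq N=\prod_{h}\binom{a_h+r_h}{r_h}-1$. For pairwise distinct spaces, Calussi, Carlini, Fatabbi and Lorenzini lowered the bound to $n\geq\max\{N-m,\,m+1\}$, as a case of a result on parametrized varieties (\cite[\textsection 3]{CCFL}). This is the best range we know of in the literature. For ten lines, the two bounds are $n\geq1023$ and $n\geq1013$. The dimension is better understood: it is known for generic spaces in every $\PP^n$ (\cite{Bal,ADT}), and for two arbitrary spaces (\cite{Ber}). When two spaces fill $\PP^n$, the general fiber of the multiplication map is counted in \cite{CDG}.

We show that \eqref{formula} holds for generic spaces as soon as $n>m$, so from $n=11$ on in the case of ten lines. This is optimal. More importantly, we remove the genericity assumption: we give a necessary and sufficient condition for \eqref{formula}, valid for all linear spaces and all $n$. Our method is not tropical. It studies how the product meets the coordinate hyperplanes. The plan is as follows.

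In Section 2, we fix terminology and collect facts on cross-ratios of linear spaces.

In Section 3, we classify the products without base points that are themselves linear (Proposition \ref{linear}). Apart from trivial cases, they are powers of a line and products $L\star L^\perp$. For two factors, this dichotomy goes back to work of Mirandola and Z\'emor on products of codes (\cite{MZ}). We need a version with a weaker hypothesis, which concerns only the coordinate hyperplane sections.

In Section 4, we prove that linear subproducts are the only obstacle to uniqueness. Once they are multiplied out, a factorization without base points is unique up to order and rescaling of coordinates, and so is the factorization of a general point (Theorem \ref{unique}).

In Section 5, we deduce the degree of every product without base points (Theorem \ref{degfree}), and then our main result, Theorem \ref{main}. Here two factors count as equal if they differ by a rescaling of coordinates. The theorem says that the product has dimension $m$ and degree \eqref{formula} if and only if there are no base points and the only linear subproducts come from repeating a line. In all other cases the dimension or the degree is smaller. When there are base points we prove only this drop, and do not compute the degree.

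In Section 6, we extend the formula for reciprocal linear spaces, \cite[Corollary 6.10]{BCK}, to every positive codimension and to all spaces with nonzero Pl\"ucker coordinates (Theorem \ref{reciprocal}).

\section{Preliminaries}

The ground field is $\CC$. Let $H_j\subset\PP^n$ be the hyperplane $x_j=0$, and put $H_S=\bigcap_{j\in S}H_j$. The complement $T$ of the coordinate hyperplanes is a group under $\star$, with unit $\one$. A \emph{translate} of a variety $X$ is a variety $Y=t\star X$ with $t\in T$, and we then write $X\sim Y$. Stabilizers are always taken in $T$.

\subsection{Factorizations}

If one factor of a Hadamard product lies in $H_j$, we may delete the coordinate $x_j$ from all factors. A factor which is a point of $T$ merely translates the product. So the following conventions cause no loss of generality.

\begin{Def}
A \emph{factorization} of $X\subset\PP^n$ is a tuple $\bL=(L_1,\dots,L_r)$ of linear spaces of positive dimension, none contained in a coordinate hyperplane, with $X=L_1\star\dots\star L_r$. A \emph{subproduct} is the product of two or more of the factors, possibly all of them. We say that $\bL$ is
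\begin{itemize}
\item \emph{free} (of base points) if $p_1\star\dots\star p_r$ is defined for all $p_i\in L_i$;
\item \emph{reduced} if no subproduct is a linear space.
\end{itemize}
\end{Def}

Both properties pass to subtuples and are unaffected by translating factors. The factors of a linear subproduct can be \emph{merged}, that is, replaced by their product. This preserves freeness, and after finitely many steps it gives a reduced factorization.

Throughout, we attach to $\bL$ the numbers $m_i=\dim L_i$ and
\[
m=m_1+\dots+m_r,\qquad d(\bL)=\binom{m}{m_1,\dots,m_r},\qquad \rho(\bL)=r_1!\cdots r_k!,
\]
where $r_1,\dots,r_k$ are the sizes of the classes into which $\sim$ divides the factors. We write $P=L_1\times\dots\times L_r$, and $\mu:P\dashrightarrow X$ for the multiplication map.

\begin{Lem}\label{bezout}
Let $\bL$ be a factorization of $X$.
\begin{enumerate}[label={$(\arabic*)$}]
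\item If $\bL$ is free, then $\mu:P\to X$ is finite and surjective, $\dim X=m$, and $\deg\mu\cdot\deg X=d(\bL)$.
\item If $\bL$ is not free and $\dim X=m$, then $\deg\mu\cdot\deg X<d(\bL)$.
\item If $\dim X=m$, then $\deg\mu\geq\rho(\bL)$.
\end{enumerate}
\end{Lem}

\begin{proof}
In its Segre embedding $P$ has degree $d(\bL)$, and $\mu$ is a linear projection. The center misses $P$ exactly when $\bL$ is free, which gives (1). For (2), pull back $m$ general hyperplanes of $\PP^n$. They cut out on $P$ the nonempty base locus together with $\deg\mu\cdot\deg X$ further isolated points. The degrees of the irreducible components of a linear section of $P$ add up to at most $\deg P$ (\cite[Example 8.4.2]{Ful}), and (2) follows. For (3), translate the factors so that equivalent ones become equal. Then $\mu$ is invariant under the $\rho(\bL)$ permutations of equal factors.
\end{proof}

\subsection{Transverse spaces and cross-ratios}

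\begin{Def}
Let $L\subset\PP^n$ be a linear space of positive dimension that meets $T$. We call $L$ \emph{simple} if the hyperplanes $L\cap H_j$ of $L$ are pairwise distinct. We call $L$ \emph{transverse} if all its Pl\"ucker coordinates are nonzero, or equivalently if no point of $L$ has more than $\dim L$ zero coordinates.
\end{Def}

Transverse spaces are simple, and simple lines are transverse. A tuple of transverse spaces is free if and only if $m\leq n$. We write $L^\perp$ for the orthogonal space with respect to $\sum x_jy_j$; it has dimension $n-1-\dim L$.

We will use the following fact from \cite[Theorem 3.4 and Proposition 3.6]{BCK}. If $\ell$ is a transverse line and $1\leq a\leq n$, then $\ell^{\star a}$ is a transverse linear space of dimension $a$, with Pl\"ucker coordinates
\begin{equation}\label{vandermonde}
[i_0,\dots,i_a]_{\ell^{\star a}}=\prod_{u<v}[i_u,i_v]_\ell .
\end{equation}

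\begin{Def}
Let $L$ be transverse of dimension $a\leq n-2$. Let $K=(\alpha,\beta,\gamma,\delta)$ be a quadruple of distinct indices, and $S$ a set of $a-1$ other indices. The corresponding \emph{cross-ratio} of $L$ is
\[
\chi_L(K;S)=\frac{[S\alpha\gamma]_L\,[S\beta\delta]_L}{[S\alpha\delta]_L\,[S\beta\gamma]_L}.
\]
\end{Def}

This is the usual cross-ratio of the four points in which $H_\alpha,H_\beta,H_\gamma,H_\delta$ meet the line $L\cap H_S$. The next lemma is standard, and we include a proof for convenience.

\begin{Lem}\label{cross}
Let $L\subset\PP^n$ be transverse of dimension $a<n$. Then $L$ has trivial stabilizer. If $a\leq n-2$, then moreover:
\begin{enumerate}[label={$(\arabic*)$}]
\item A transverse space of dimension $a$ is a translate of $L$ if and only if it has the same cross-ratios as $L$.
\item $L^\perp$ is transverse, and $\chi_{L^\perp}(K;S^*)=\chi_L(K;S)$, where $S^*$ is the complement of $K\cup S$.
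\item For a transverse line $\ell$, we have $L\sim\ell^{\star a}$ if and only if $\chi_L(K;S)=\chi_\ell(K)$ for all $K,S$. In particular, such a line is unique up to translation. It exists if and only if $\chi_L(K;S)$ does not depend on $S$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix a set $B$ of $a+1$ indices. Write $L$ as the row span of a matrix with the identity in the columns $B$ and a block $A$ in the others. The entries of $A$ are nonzero, and translation by $t$ multiplies $A_{\alpha\gamma}$ by $t_\gamma/t_\alpha$. Hence the stabilizer is trivial. If $B=S\cup\{\alpha,\beta\}$, then
\[
\chi_L(K;S)=\frac{A_{\alpha\delta}A_{\beta\gamma}}{A_{\alpha\gamma}A_{\beta\delta}}.
\]
These ratios determine $A$ up to scaling of rows and columns, which proves (1). The space $L^\perp$ has the block $-A^{\mathsf T}$ with respect to the complement of $B$, which proves (2). The first claim of (3) follows from (1) and \eqref{vandermonde}.

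Finally, suppose that $\chi_L(K;S)=\chi(K)$ does not depend on $S$. If $a=n-2$, take $\ell=L^\perp$. Otherwise any five indices avoid some $S$, so on any five indices $\chi$ gives the cross-ratios of five distinct points of $\PP^1$. Choose distinct $\lambda_0,\lambda_1,\lambda_2\in\PP^1$, and define $\lambda_j$ by requiring that $(\lambda_0,\lambda_1,\lambda_2,\lambda_j)$ have cross-ratio $\chi(0,1,2,j)$. The sets $\{0,1,2,j,j'\}$ show that the $\lambda_j$ are distinct. We claim that the $\lambda_j$ with $j\in K$ have cross-ratio $\chi(K)$, and argue by induction on $|K\setminus\{0,1,2\}|$. If this number is at least two, add to $K$ a missing element of $\{0,1,2\}$. The resulting five indices contain two quadruples covered by the inductive hypothesis, and two cross-ratios of this kind determine five points up to projectivity. This proves the claim. Now let $\ell$ be the row span of the matrix with columns $\lambda_j$.
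\end{proof}

\section{Products that are linear}

Our aim in this section is to decide when a free product is a linear space, and to show that this can be seen on the coordinate hyperplanes.

\subsection{Cutting with a coordinate hyperplane}

Let $\bL$ be a free factorization of $X$. Let $X_j$ be the set $X\cap H_j$, and put $P_{ij}=\{p\in P: p_i\in H_j\}$. As divisors,
\begin{equation}\label{pullback}
\mu^*H_j=P_{1j}+\dots+P_{rj}.
\end{equation}
We call two indices $j\neq j'$ \emph{twins} if $x_j$ and $x_{j'}$ are proportional on each $L_i$. In that case every factor and every subproduct lies in a hyperplane of the form $x_{j'}=cx_j$, so deleting $x_{j'}$ maps each of them to a projectively equivalent variety.

When an index $j$ has been fixed, we identify $H_j$ with $\PP^{n-1}$. For a linear space $L$, we then write $L'$ and $L''$ for the images of $L$ and of $L\cap H_j$ under deletion of $x_j$.

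\begin{Lem}\label{cut}
Let $\bL$ be a free factorization of $X$ with $r\geq2$, and suppose that every $X_j$ is irreducible.
\begin{enumerate}[label={$(\arabic*)$}]
\item For each $i$, we have $L_i\cap H_j=L_i\cap H_{j'}$ if and only if $X_j=X_{j'}$ in $\PP^n$. So if there are no twins, then all $L_i$ are simple.
\item Suppose that all $L_i$ are simple, and fix $j$. Then $L_i'$ is simple of dimension $m_i$, and for each $i$
\begin{equation}\label{section}
X_j=L_1'\star\dots\star L_{i-1}'\star L_i''\star L_{i+1}'\star\dots\star L_r'
\end{equation}
is a free factorization in $\PP^{n-1}$. If $m_i=1$, then $L_i''$ is a point of the torus, and it is understood to be absorbed into another factor.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\mu$ is finite and $X_j$ is irreducible, $X_j=\mu(P_{ij})$ for every $i$. This gives one direction of (1). Conversely, if $X_j=X_{j'}$, then $\bigcup_iP_{ij}=\bigcup_iP_{ij'}$, and so $P_{ij}=P_{ij'}$ for every $i$.

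For (2), note that $L_i$ does not contain the $j$-th coordinate point, because the product of that point with a point of $L_h\cap H_j$, $h\neq i$, would not be defined. Hence $L_i\to L_i'$ is an isomorphism and $L_i'$ is simple. As $L_i$ is simple, $L_i''$ lies in no coordinate hyperplane. The multiplication map of \eqref{section} is the restriction of $\mu$ to $P_{ij}$, so it is everywhere defined and has image $X_j$.
\end{proof}

\subsection{Classification}

In coding theory, transverse spaces are called MDS codes, and translates of powers of a transverse line are called generalized Reed--Solomon codes. For two transverse factors, the implication (a)$\Rightarrow$(c) below is the analogue of Vosper's theorem found, over finite fields, in \cite[\textsection 4]{MZ}.

\begin{Prop}\label{linear}
Let $\bL$ be a free factorization of $X$ with $r\geq2$ and without twins. The following are equivalent.
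\begin{enumerate}[label={\textup{(\alph*)}}]
\item $X$ is a linear space.
\item Every $X_j$ is a linear space.
\item All $L_i$ are transverse, and one of the following holds:
\begin{enumerate}[label={\textup{(\roman*)}}]
\item $m=n$;
\item $r=2$ and $L_2\sim L_1^\perp$, so that $m=n-1$;
\item there is a transverse line $\ell$ with $L_i\sim\ell^{\star m_i}$ for all $i$.
\end{enumerate}
\end{enumerate}
If these conditions hold, then $X$ is transverse.
\end{Prop}

\begin{proof}
Assume (c). Since $\dim X=m$, in the three cases $X$ is $\PP^n$, a translate of the hyperplane $\sum x_j=0$, and a translate of $\ell^{\star m}$. So $X$ is a transverse linear space. Clearly (a) implies (b).

We prove that (b) implies (c) by induction on $m$. All $L_i$ are simple by Lemma \ref{cut}. If $m_i=1$, then $L_i$ is therefore transverse. If $m_i\geq2$, then \eqref{section} is a free factorization of a linear space with $r$ factors. One of them is simple, so there are no twins. By the inductive hypothesis, $L_i''$ is transverse for every $j$. Thus a point of $L_i$ with a zero coordinate has at most $m_i-1$ others, and $L_i$ is transverse.

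We may now assume $m<n$. Take a quadruple $K=(\alpha,\beta,\gamma,\delta)$ and sets $S_1,S_2$ of sizes $m_1-1,m_2-1$, all three disjoint. Since $m+2\leq n+1$, we can choose further disjoint sets $S_3,\dots,S_r$ of sizes $m_3,\dots,m_r$. The set $F=\{\alpha,\beta\}\cup S_1\cup\dots\cup S_r$ has $m$ elements. If $\mu(p)\in H_F$, then each $p_i$ has exactly $m_i$ zero coordinates, so $X\cap H_F$ is finite. It is also linear by (b), and hence it is a single point. This point is the product of
\[
L_1\cap H_{S_1\cup\alpha},\quad L_2\cap H_{S_2\cup\beta},\quad L_3\cap H_{S_3},\quad\dots,\quad L_r\cap H_{S_r},
\]
and also of the same list with $\alpha$ and $\beta$ exchanged. By Cramer's rule, the point $L_1\cap H_{S_1\cup\alpha}$ has coordinates $[S_1\alpha j]_{L_1}$, for $0\leq j\leq n$. Computing $x_\gamma/x_\delta$ in both ways gives
\[
\frac{[S_1\alpha\gamma]_{L_1}[S_2\beta\gamma]_{L_2}}{[S_1\alpha\delta]_{L_1}[S_2\beta\delta]_{L_2}}
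=\frac{[S_1\beta\gamma]_{L_1}[S_2\alpha\gamma]_{L_2}}{[S_1\beta\delta]_{L_1}[S_2\alpha\delta]_{L_2}},
\]
that is, $\chi_{L_1}(K;S_1)=\chi_{L_2}(K;S_2)$.

If $m_1+m_2=n-1$, then $r=2$, and (ii) holds by Lemma \ref{cross}. Suppose that $m_1+m_2\leq n-2$. Then two choices of $S_1$ that differ in one element are compatible with a common $S_2$. Hence $\chi_{L_1}(K;S_1)$ does not depend on $S_1$. By Lemma \ref{cross}, $L_1\sim\ell^{\star m_1}$ for a transverse line $\ell$, and then $L_2\sim\ell^{\star m_2}$. The same argument applies with any other factor in place of $L_2$, so (iii) holds.
\end{proof}

\section{Unique factorization}

There are two obvious ways to change a factorization: we may reorder the factors, and we may move a torus element from one factor to another. In this section we show that a reduced free factorization admits no other changes.

\begin{Def}
Let $\bL=(L_1,\dots,L_r)$ and $\bM=(M_1,\dots,M_s)$ be factorizations, and put $Q=M_1\times\dots\times M_s$. A \emph{shuffle} is an isomorphism $P\to Q$, $p\mapsto q$, of the form
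\[
q_{\sigma(i)}=t_i\star p_i,
\]
where $r=s$, $\sigma$ is a permutation, and $t_i\in T$ satisfy $t_1\star\dots\star t_r=\one$.
\end{Def}

\subsection{Two lemmas}

\begin{Lem}\label{shuffles}
If $\bL$ is free, then there are exactly $\rho(\bL)$ shuffles $P\to P$.
\end{Lem}

\begin{proof}
We may assume that equivalent factors are equal. The permutations of equal factors give $\rho(\bL)$ shuffles, so it suffices to show that a shuffle with $\sigma=\mathrm{id}$ is the identity. Lift the $t_i$ to diagonal matrices whose product is the identity. Choose an eigenvector $v_i$ of $t_i$ in the affine cone over $L_i$, with eigenvalue $\lambda_i$. As $v_1\star\dots\star v_r\neq0$, we get $\lambda_1\cdots\lambda_r=1$. By varying one $v_i$ at a time, we see that the diagonalizable map $t_i$ has a single eigenvalue on the cone over $L_i$. So it acts trivially on $L_i$.
\end{proof}

The second lemma is a variant of an argument in \cite[\textsection 4]{MZ}.

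\begin{Lem}\label{flag}
Let $N$ be a simple linear space of dimension $a\geq2$. Let $N_0\subset N$ be a hyperplane that meets $T$, and suppose that $(N_0,N)$ is free. If $t\star N_0\subset N$ for some $t\in T\setminus\{\one\}$, then there is a transverse line $\ell$ with $N_0\sim\ell^{\star(a-1)}$ and $N\sim\ell^{\star a}$.
\end{Lem}

\begin{proof}
Let $V\subset W$ be the affine cones, and view $t$ as a diagonal matrix. We first note that $t$ has no eigenvector in $V$. Indeed, suppose that $tv=\lambda v$ with $0\neq v\in V$, and take $v'\in V$ without zero coordinates. Then $(t-\lambda)v'$ is a nonzero vector of $W$ whose product with $v$ is zero, contrary to freeness.

Let $V_h=\{v: v,tv,\dots,t^{h-1}v\in V\}$. Since $t^hV_h\subset W$, the space $V_{h+1}$ has codimension at most one in $V_h$. As $\dim V_1=a$, there is a nonzero $w\in V_a$. The vectors $w,tw,\dots,t^aw$ are independent, for otherwise $V$ would contain a nonzero invariant subspace. So they form a basis of $W$, and the first $a$ of them form a basis of $V$. Since $N$ is simple, the coordinates of $w$ are nonzero and those of $t$ are distinct. The line $\ell$ through $\one$ and $t$ is as required.
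\end{proof}

\subsection{The uniqueness theorem}

\begin{Thm}\label{unique}
Let $\bL$ and $\bM$ be reduced free factorizations of the same variety $X\subset\PP^n$. Then every irreducible component of $P\times_XQ$ that dominates $X$ is the graph of a shuffle. In particular, $\bL$ and $\bM$ agree up to order and translation, and $\deg\mu=\rho(\bL)$.
\end{Thm}

\begin{proof}
The formula for $\deg\mu$ follows from the case $\bM=\bL$ and Lemma \ref{shuffles}. We prove the first statement by induction on $m+n$. If $X$ is linear, then $r=s=1$ and there is nothing to prove. So assume that $X$ is not linear. Then $r,s\geq2$ and $m\leq n-1$. Let $Z$ be a dominating component. Its projections to $P$ and $Q$ are finite and surjective.

\medskip
\noindent{\bf Step 1: splitting.} Let $\hat X$ be the normalization of $X$, with the induced finite maps $f:P\to\hat X$ and $g:Q\to\hat X$. We have $f(p)=g(q)$ on a dense subset of $Z$, and hence on all of $Z$. Recall that Weil divisors can be pulled back and pushed forward along finite surjections of normal varieties, and that both operations respect linear equivalence.

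Let $D$ be a component of the preimage of $H_j$ in $\hat X$. The divisor \eqref{pullback} is reduced, and so is its analogue $\sum_kQ_{kj}$ on $Q$. Therefore
\[
f^*D=\sum_{i\in I}P_{ij},\qquad g^*D=\sum_{k\in J}Q_{kj}
\]
for some nonempty sets $I$ and $J$. As $D$ varies, the sets $I$ partition $\{1,\dots,r\}$ and the sets $J$ partition $\{1,\dots,s\}$. If $i\in I$, then $f_*P_{ij}$ is a positive multiple of $D$. So $I$ and $J$ are the supports of the classes of $f^*f_*P_{ij}$ in $\operatorname{Pic}P=\ZZ^r$ and of $g^*f_*P_{ij}$ in $\operatorname{Pic}Q=\ZZ^s$. The class of $P_{ij}$ does not depend on $j$. It follows that the same pairs $(I_1,J_1),\dots,(I_c,J_c)$ occur for every $j$. Let $D_{1j},\dots,D_{cj}$ be the corresponding components.

On the normalization of $Z$, the rational functions
\[
\prod_{i\in I_b}\frac{x_j(p_i)}{x_0(p_i)}\qquad\text{and}\qquad\prod_{k\in J_b}\frac{x_j(q_k)}{x_0(q_k)}
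\]
have the same divisor, namely the pullback of $D_{bj}-D_{b0}$. So their ratio is constant. Thus there are $t_b\in T$ such that, on $Z$, the product of the $q_k$ with $k\in J_b$ is $t_b$ times the product of the $p_i$ with $i\in I_b$. Necessarily $t_1\star\dots\star t_c=\one$, so after applying a shuffle to $\bL$ we may assume that all $t_b=\one$. Then $(L_i)_{i\in I_b}$ and $(M_k)_{k\in J_b}$ are reduced free factorizations of one variety, and $Z$ projects onto a dominating component of their fiber product.

If $c\geq2$, each of these components is the graph of a shuffle by induction, and hence so is $Z$. From now on $c=1$. Then the preimage $D_j$ of $H_j$ in $\hat X$ is irreducible for every $j$, and so is $X_j$.

\medskip
\noindent{\bf Step 2: twins.} By Lemma \ref{cut}, $\bL$ and $\bM$ have the same twins. If $j,j'$ are twins, delete $x_{j'}$. This gives two reduced free factorizations in $\PP^{n-1}$ with the same fiber product, so $Z$ is the graph of a shuffle between them. On every factor, $x_{j'}$ is a nonzero constant multiple of $x_j$. Hence each $t_i$ extends to an element of $T$ with $q_{\sigma(i)}=t_i\star p_i$ on $Z$. The product of the $t_i$ is $\one$, because $p$ and $q$ have the same image in $X$.

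So we may assume that there are no twins. Then all $L_i$ and $M_k$ are simple, and by Proposition \ref{linear} some $X_j$ is not linear. In Steps 3 and 4, $j$ is any index with this property.

\medskip
\noindent{\bf Step 3: comparing factorizations of $X_j$.} Consider the free abelian group with one generator $\mathbf e_N$ for each translation class of linear spaces $N\subset\PP^{n-1}$. If $N$ meets the torus and has dimension $a\leq n-3$, define its \emph{symbol} to be
\[
\theta(N)=\begin{cases}
0&\text{if }a=0,\\
a\,\mathbf e_\ell&\text{if $a\geq1$ and $N\sim\ell^{\star a}$ for a transverse line }\ell,\\
\mathbf e_N&\text{otherwise.}
\end{cases}
\]
This is well defined by Lemma \ref{cross}, and it determines $N$ up to translation.

Formula \eqref{section}, applied to $\bL$ and to $\bM$, gives $r+s$ free factorizations of $X_j$. In each of them, all factors but at most one are simple, so no subproduct has twins. Since $X_j$ is not linear, every factor and every linear subproduct has dimension at most $m-2\leq n-3$. A linear subproduct is therefore of type (iii) in Proposition \ref{linear}. It is transverse, and its symbol is the sum of the symbols of its factors. Consequently we can merge factors until the factorization is reduced, keeping all these properties and without changing the sum of the symbols. By the inductive hypothesis for $X_j$, this sum is the same for all $r+s$ factorizations.

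In particular, $\Delta=\theta(L_i')-\theta(L_i'')$ does not depend on $i$. We claim that
\begin{equation}\label{different}
\theta(L_i')\text{ and }\theta(L_i'')\text{ are positive multiples of two different generators.}
\end{equation}
Suppose this fails for some $i$. Then either $L_i'$ is a simple line, or $L_i'$ and $L_i''$ are translates of powers of one transverse line. In both cases $\Delta=\mathbf e_\ell$ for a transverse line $\ell$. So $\theta(L_h')=\theta(L_h'')+\mathbf e_\ell$ for every $h$, and all these symbols are multiples of $\mathbf e_\ell$. But then $X_j\sim\ell^{\star(m-1)}$ is linear. This proves \eqref{different}.

By \eqref{different}, $\Delta$ determines both symbols. Hence all $L_i$ have the same dimension $a\geq2$, and $L_i'\sim L_1'$, $L_i''\sim L_1''$. The same holds for the $M_k$, with some dimension $b\geq 2$. Now
\[
\theta(L_1'')+(r-1)\,\theta(L_1')=\theta(M_1'')+(s-1)\,\theta(M_1'),
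\]
and the two terms on the left must equal the two terms on the right in some order. The crossed order would give $a-1=(s-1)b\geq b$ and $b-1=(r-1)a\geq a$, which is absurd. Therefore $M_1''\sim L_1''$. It follows that $a=b$, $r=s$ and $M_1'\sim L_1'$.

\medskip
\noindent{\bf Step 4: all factors are translates of $L=L_1$.} The pair $(L'',L')$ is free, because $(L_1'',L_2')$ is. By Lemma \ref{flag} and \eqref{different}, for $t$ in the torus of $\PP^{n-1}$,
\begin{equation}\label{rigid}
t\star L''\subset L'\quad\text{implies}\quad t=\one.
\end{equation}
Let $N$ be one of the $L_i$ or $M_k$. After a translation, $N'=L'$. Then $N''$ is a translate of $L''$ inside $L'$, so $N''=L''$. Thus the cones over $N$ and $L$ are the graphs of two linear forms $x_j$ on the cone over $L'$, and these forms have the same kernel. Rescaling $x_j$ takes $N$ to $L$.

\medskip
\noindent{\bf Step 5: there are $r!$ shuffles $P\to Q$.} We first show that every $X_j$ has trivial stabilizer in the torus of $\PP^{n-1}$. If $X_j$ is linear, apply Proposition \ref{linear} to \eqref{section}, which has $r\geq2$ factors since $a\geq2$. It shows that $X_j$ is transverse. As $m-1<n-1$, Lemma \ref{cross} applies.

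If $X_j$ is not linear, let $(N_1,\dots,N_h)$ be a reduced factorization obtained from $\bL$ as in Step 3. Each $N_i$ has trivial stabilizer, by \eqref{rigid} for the unmerged factors and by Lemma \ref{cross} for the merged ones. If $t$ stabilizes $X_j$, then $(t\star N_1,N_2,\dots,N_h)$ is another reduced free factorization of $X_j$. By induction there are a permutation $\sigma$ and torus elements $t_i$, with product $t^{-1}$, such that $t_i\star N_i=N_{\sigma(i)}$. The product of the $t_i$ along a cycle of $\sigma$ stabilizes a factor, so it is $\one$. Hence $t=\one$.

An element of $T$ that stabilizes $X$ also stabilizes each $X_j$. So any $n$ of its coordinates are equal, and it is $\one$. Now let $\sigma$ be any permutation of $\{1,\dots,r\}$. By Step 4 there are $t_i\in T$ with $t_i\star L_i=M_{\sigma(i)}$. Their product stabilizes $X$, so they define a shuffle.

\medskip
\noindent{\bf Step 6: there are no other components.} The general fiber of $P\times_XQ\to Q$ has $\deg\mu$ points. By Step 5, it remains to prove that $\deg\mu\leq r!$.

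We claim that the tuple $(L'',L',\dots,L')$, with $r$ entries, is reduced for some $j$. If $r=2$, take $j$ with $X_j$ not linear. Let $r\geq3$, and suppose that there is a linear subproduct for every $j$. It is not of type (i), since $m-1<n-1$. It is not of type (ii), since any two factors have total dimension at most $m-2<n-2$. So, for every $j$, the space $L'$ is a translate of a power of a transverse line. The Pl\"ucker coordinates of $L'$ are those of $L$ that do not involve $j$, and hence $L$ is transverse. Let $K$ be a quadruple, and let $S_1,S_2$ be sets of $a-1$ other indices which differ in one element. Then $K\cup S_1\cup S_2$ has $a+4$ elements. As $n\geq3a+1>a+4$, it misses some $j$, and so $\chi_L(K;S_1)=\chi_L(K;S_2)$. By Lemma \ref{cross}, $L\sim\ell^{\star a}$ for a transverse line $\ell$. Then $X\sim\ell^{\star m}$ is linear, and this contradiction proves the claim.

Fix such a $j$. By the inductive hypothesis, each map $P_{ij}\to X_j$ has degree $(r-1)!$. It factors through $D_j$. Pushing forward the equality $f^*D_j=\sum_iP_{ij}$, we obtain
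\[
\deg\mu=\sum_{i=1}^r\deg(P_{ij}\to D_j)\leq r\cdot(r-1)!=r!.\qedhere
\]
\end{proof}

\begin{Ex}
Freeness cannot be dropped. Let $\ell_1,\ell_2$ be transverse lines in $H_4=\PP^3\subset\PP^4$ with different cross-ratios, so that $\ell_1\star\ell_2$ is a quadric surface. Let $L$ be the plane spanned by $\ell_1$ and $v=[0:0:0:0:1]$. Let $M\not\subset H_4$ be any line whose projection from $v$ is $\ell_2$. Then $L\star M$ is the cone over $\ell_1\star\ell_2$ with vertex $v$, whatever the choice of $M$. The point $M\cap H_4$ can be anywhere on $\ell_2$, so these lines $M$ fall into infinitely many translation classes.
\end{Ex}

\section{Degree formula}

\subsection{Arbitrary linear spaces}

Lemma \ref{bezout} and Theorem \ref{unique} at once give the degree of every free product.

\begin{Thm}\label{degfree}
Let $\bL$ be a free factorization of $X$, and let $\bM$ be a reduced factorization obtained from it by merging. Then $\dim X=m$ and
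\[
\deg X=\frac{d(\bM)}{\rho(\bM)}.
\]
\end{Thm}

We can now say exactly when \eqref{formula} holds. This is our main result.

\begin{Thm}\label{main}
Let $L_1,\dots,L_r\subset\PP^n$ be any linear spaces of dimensions $m_1,\dots,m_r\geq1$, none contained in a coordinate hyperplane. Let $r_1,\dots,r_k$ be their multiplicities up to translation, and put $m=\sum m_i$ and $X=L_1\star\dots\star L_r$. The following are equivalent.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item $X$ has dimension $m$ and degree $\displaystyle\frac{1}{r_1!\cdots r_k!}\binom{m}{m_1,\dots,m_r}$.
\item The point $p_1\star\dots\star p_r$ is defined for all $p_i\in L_i$, and the factors of any linear subproduct are translates of one line.
\end{enumerate}
If these conditions fail, then either $\dim X<m$, or $\dim X=m$ and the degree is smaller than in \textup{(a)}.
\end{Thm}

\begin{proof}
We may assume that equivalent factors are equal. By Lemma \ref{bezout}, if $\dim X=m$ then $\deg X\leq d(\bL)/\rho(\bL)$. By the same lemma, (a) holds if and only if $\bL$ is free and $\deg\mu=\rho(\bL)$.

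Assume (a). Then the fiber of $\mu$ through a general point $p$ consists of permutations of $p$. Let $\bL_I=(L_i)_{i\in I}$, with $|I|\geq2$, have a linear product. Its multiplication map has degree $d(\bL_I)$, so the fiber contains $d(\bL_I)$ points that agree with $p$ outside $I$. As the entries of $p$ are distinct, these points arise by permuting the entries in $I$. Hence
\[
d(\bL_I)\leq\rho(\bL_I)\leq|I|!.
\]
A multinomial coefficient with $|I|\geq2$ positive parts is at least $|I|!$, with equality only if all parts are $1$. So the factors of $\bL_I$ are lines, and they are equal because $\rho(\bL_I)=|I|!$. This proves (b).

Assume (b). For any line $\ell$, the power $\ell^{\star c}$ lies in the span of $c+1$ points, so it is linear whenever it has dimension $c$. We can therefore merge all copies of each line into one factor. By (b), the resulting factorization $\bM$ is reduced. A merged factor $\ell^{\star c}$ is not a translate of another factor of $\bM$, since the two would have a linear product, a translate of $\ell^{\star 2c}$. Thus merging $c$ copies of a line divides both $d$ and $\rho$ by $c!$. Now (a) follows from Theorem \ref{degfree}.
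\end{proof}

Condition (b) is explicit: after deleting twins, Proposition \ref{linear} tells us whether a given subproduct is linear.

\subsection{Transverse and generic linear spaces}

\begin{Cor}\label{transverse}
Let $\bL$ be a factorization of $X$ into transverse spaces, with $n>m$. Then $\dim X=m$. We have $\deg\mu=\rho(\bL)$ and $\deg X=d(\bL)/\rho(\bL)$, with exactly two exceptions:
\begin{enumerate}[label={$(\arabic*)$}]
\item $r=2$, $n\geq4$ and $L_2\sim L_1^\perp$;
\item two of the factors, not both lines, are translates of powers of the same transverse line.
\end{enumerate}
\end{Cor}

\begin{proof}
The factorization is free, and no subproduct has twins. In Proposition \ref{linear}, type (i) cannot occur. A subproduct of type (ii) is the whole product. If $n\geq4$, its factors are not both lines. If $n=3$, they are translates of one line by Lemma \ref{cross}. A subproduct of type (iii) whose factors are not all lines exists precisely in case (2). Now apply Theorem \ref{main} and Lemma \ref{bezout}.
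\end{proof}

In case (1), $X$ is a hyperplane. In case (2), we find the degree by replacing each factor $t\star\ell^{\star a}$ with $a$ translates of $\ell$ and applying the corollary again.

\begin{Ex}
Let $L,M\subset\PP^5$ be transverse planes. By Lemma \ref{cross}, the square of a transverse line in $\PP^5$ is a translate of its orthogonal plane, so (2) is a special case of (1). Therefore
\[
\deg(L\star M)=\begin{cases}
1&\text{if }M\sim L^\perp,\\
3&\text{if }M\sim L\text{ and }M\not\sim L^\perp,\\
6&\text{otherwise.}
\end{cases}
\]
\end{Ex}

\begin{Cor}\label{generic}
Let $L_1,\dots,L_r$ consist of $k$ generic linear spaces of positive dimensions, repeated $r_1,\dots,r_k$ times. If $n>m$, then $L_1\star\dots\star L_r$ has dimension $m$ and degree \eqref{formula}. If $n\leq m$, then it is $\PP^n$.
\end{Cor}

\begin{proof}
Generic spaces are transverse. If $n\leq m$, choose general subspaces of the $L_i$, possibly points, whose dimensions add up to $n$. Their product is $\PP^n$ by Lemma \ref{bezout}.

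Let $n>m$. We may assume $r\geq2$, so that all $m_i\leq n-2$. The maximal minors of a generic matrix are irreducible and pairwise non-proportional. Hence each cross-ratio is a nonconstant function on the Grassmannian, and $\chi(K;S_1)\neq\chi(K;S_2)$ as functions when $S_1\neq S_2$. So no two of our $k$ spaces have a cross-ratio in common. By Lemma \ref{cross}, two different ones are not translates of each other, and they do not give an exception in Corollary \ref{transverse}.

It remains to consider a repeated factor $L$ of dimension $a\geq2$. Then $n\geq2a+1$, so there are disjoint $K,S_1,S_2$ with $|S_1|=|S_2|=a-1$. By Lemma \ref{cross}, the inequality $\chi_L(K;S_1)\neq\chi_L(K;S_2)$ rules out both $L\sim L^\perp$ and $L\sim\ell^{\star a}$.
\end{proof}

\begin{Rmk}
In \cite[Remark 6.6]{BCK} it is asked for which triples $(a,r,n)$ the power $L^{\star r}\subset\PP^n$ of a generic $a$-dimensional space fails to be generically identifiable. Let $a\geq1$ and $r\geq2$. A general point of $L^{\star r}$ has a unique unordered factorization if and only if $ra<n$, or $ra=n$ and $a=1$. Indeed, $\deg\mu=r!$ for $ra<n$, while $\deg\mu=(ra)!/(a!)^r$ for $ra=n$, and the fibers are infinite for $ra>n$.
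\end{Rmk}

\section{Reciprocal linear spaces}

For a variety $Y$ that meets $T$, let $Y^{-1}$ be the closure of $\{y^{-1}:y\in Y\cap T\}$. Products that involve reciprocal linear spaces have base points, so Section 4 does not apply to them directly. We reduce them to ordinary products by means of critical points.

\subsection{Critical points}

Let $U=\{u\in\CC^{n+1}:u_0=1,\ \sum u_j=0\}$, viewed inside $\PP^n$. It has coordinates $u_j$ for $j\in E=\{1,\dots,n-1\}$, with origin $o=(1,0,\dots,0,-1)$. We say that $x\in L\cap T$ is \emph{critical} for $u$ if $u$ is orthogonal to $x^{-1}\star L$. These are the critical points of $\sum u_j\log x_j$ on $L$, which were counted in \cite{Var}. The next lemma is an analytic form, for transverse spaces, of their tropical description in \cite{AEP}.

\begin{Lem}\label{critical}
Let $L$ be transverse of dimension $a\leq n-2$. There are a ball $\Omega\subset U$ around $o$ and holomorphic maps $\xi_{L,B}:\Omega\to L\setminus H_0$, one for each $B\subset E$ with $|B|=a$, such that:
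\begin{enumerate}[label={$(\arabic*)$}]
\item For $u\in\Omega\cap T$, the critical points are exactly the $\xi_{L,B}(u)$.
\item The coordinate $x_j/x_0$ of $\xi_{L,B}$ vanishes nowhere if $j\notin B$. It is $u_j$ times a nowhere vanishing function if $j\in B$.
\end{enumerate}
\end{Lem}

\begin{proof}
A point $x$ is critical for $u$ if and only if $u=x\star y$ for some $y\in L^\perp$. By Lemma \ref{bezout}, multiplication maps $L\times L^\perp$ finitely onto the hyperplane $\sum x_j=0$, with degree $\binom{n-1}{a}$. The fiber over $o$ contains the $\binom{n-1}{a}$ distinct points $(L\cap H_B,\,L^\perp\cap H_{E\setminus B})$. So the map is a trivial covering over a small ball $\Omega$. Let $\xi_{L,B}$ be the first component of the section through the point indexed by $B$. Then (1) holds. If we normalize $x_0=y_0=1$, then $x_jy_j=u_j$. At $o$ we have $x_j\neq0$ for $j\notin B$, and $y_j\neq0$ for $j\in B$. This gives (2), after shrinking $\Omega$.
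\end{proof}

\subsection{The degree}

\begin{Thm}\label{reciprocal}
Let $Y=L_1\star\dots\star L_r$ and $\tilde Y=\tilde L_1\star\dots\star\tilde L_s$ be products of transverse linear spaces. Put $m=\sum\dim L_i$ and $\tilde m=\sum\dim\tilde L_k$, and assume $n>m+\tilde m$. Let
\[
X=L_1\star\dots\star L_r\star\tilde L_1^{-1}\star\dots\star\tilde L_s^{-1}.
\]
Then the map $Y\times\tilde Y\dashrightarrow X$, $(y,\tilde y)\mapsto y\star\tilde y^{-1}$, is birational, and
\[
\deg X=\binom{n-m}{\tilde m}\cdot\deg Y\cdot\deg\tilde Y.
\]
\end{Thm}

\begin{proof}
Let $\mu:P\to Y$ and $\tilde\mu:\tilde P\to\tilde Y$ be the multiplication maps, and let $d,\tilde d$ be the two multinomial coefficients. Put $\psi(p,\tilde p)=\mu(p)\star\tilde\mu(\tilde p)^{-1}$, defined where all entries lie in $T$.

\medskip
\noindent{\bf Step 1: counting.} Let $\Lambda$ be a general linear space of dimension $n-m-\tilde m$. By Lemma \ref{bezout}, $\Lambda\times\tilde P$ maps finitely onto $W=\Lambda\star\tilde Y$, and the degree of this map times $\deg W$ is $\binom{n-m}{\tilde m}\tilde d$. The varieties $Y$ and $W$ have complementary dimensions. Since their factors are transverse, both meet each $H_S$ in codimension at least $|S|$.

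By Kleiman's theorem (\cite{Kle}), a general translate of a subvariety of a homogeneous space meets a given subvariety in the expected dimension, and transversally along the smooth loci. We apply this to each orbit of $T$. For general $t\in T$, it shows that $Y\cap(t\star W)$ consists of $\deg Y\cdot\deg W$ points of $T$, which avoid any prescribed proper closed subset of $Y$ and the translate of any prescribed proper closed subset of $W$. Hence $\psi^{-1}(t\star\Lambda)$ has $\binom{n-m}{\tilde m}d\tilde d$ points. As $t\star\Lambda$ is a general linear space, we get $\dim X=m+\tilde m$ and
\[
e\cdot\deg X=\binom{n-m}{\tilde m}\cdot\deg Y\cdot\deg\tilde Y,
\]
where $e$ is the degree of $Y\times\tilde Y\dashrightarrow X$. We must show that $e=1$.

\medskip
\noindent{\bf Step 2: local branches.} The number $e$ depends only on $Y$ and $\tilde Y$ up to translation. So we may split every factor $t\star\ell^{\star a}$ into lines, and we may assume that equivalent factors, among all $r+s$, are equal.

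Since $m+\tilde m\leq n-1$, we can choose pairwise disjoint sets $B_i,\tilde B_k\subset E$ of sizes $\dim L_i$ and $\dim\tilde L_k$. Put $I=\bigcup B_i$ and $J=\bigcup\tilde B_k$. On a common ball $\Omega$, define
\[
p(u)=\big(\xi_{L_i,B_i}(u)\big)_i,\qquad \tilde p(u)=\big(\xi_{\tilde L_k,\tilde B_k}(u)\big)_k.
\]
The functions $x_j/x_0$ with $j\in B_i$ are coordinates on $L_i\setminus H_0$, and likewise for $\tilde L_k$. By Lemma \ref{critical}(2) and disjointness, $(p,\tilde p):\Omega\to P\times\tilde P$ is a submersion at $o$. Hence $(p(u),\tilde p(u))$ is a general point for $u$ outside a proper analytic subset of $\Omega$. This applies to any choice of pairwise disjoint sets of the right sizes.

Suppose that $e>1$. For such $u$, the fiber of $\psi$ over $z=\psi(p(u),\tilde p(u))$ contains a point $(q,\tilde q)$ with $\mu(q)\neq\mu(p(u))$. By generic smoothness, the differential of $\psi$ maps onto $T_zX$ at every point of this fiber. As in the Terracini lemma of \cite[Lemma 2.12]{BCK}, it follows that $z^{-1}\star T_zX$ is spanned by the spaces $q_i^{-1}\star L_i$ and $\tilde q_k^{-1}\star\tilde L_k$. It is also spanned by the corresponding spaces for $(p(u),\tilde p(u))$, and $u$ is orthogonal to those. So all $q_i$ and $\tilde q_k$ are critical for $u$.

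By Lemma \ref{critical}(1), we have $q_i=\xi_{L_i,C_i}(u)$ and $\tilde q_k=\xi_{\tilde L_k,\tilde C_k}(u)$ for some sets $C_i,\tilde C_k\subset E$. There are finitely many choices of these sets, and $\Omega$ is not a finite union of proper analytic subsets. So for one choice, the resulting maps $q(u)$ and $\tilde q(u)$ satisfy
\begin{equation}\label{crossmultiply}
\mu(p(u))\star\tilde\mu(\tilde q(u))=\mu(q(u))\star\tilde\mu(\tilde p(u))\qquad\text{for all }u\in\Omega,
\end{equation}
while $\mu\circ q\neq\mu\circ p$.

\medskip
\noindent{\bf Step 3: exchanging the branches.} Compare the orders of vanishing of $x_j/x_0$ along $u_j=0$ on the two sides of \eqref{crossmultiply}. We find that every $j\in I$ lies in some $C_i$, and that every $j\in J$ lies in some $\tilde C_k$. By counting, the $C_i$ partition $I$ and the $\tilde C_k$ partition $J$. If $r=1$, then $C_1=B_1$ and $q=p$, a contradiction.

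Let $r\geq2$. Neither exception of Corollary \ref{transverse} applies to the ordinary product of all $r+s\geq3$ factors. So its general fiber consists of the permutations of one point. The sets $B_i$ and $\tilde C_k$ are pairwise disjoint, so $(p(u),\tilde q(u))$ is a general point of $P\times\tilde P$ for general $u$. By \eqref{crossmultiply}, $(q(u),\tilde p(u))$ is a permutation of it, and a single permutation works for all $u\in\Omega$. At $u=o$, the point $q_i$ has a zero coordinate with index in $I$, and the points $\tilde q_k$ have none. Hence $q(u)$ is a permutation of $p(u)$, and $\mu\circ q=\mu\circ p$. This contradiction shows that $e=1$.
\end{proof}

Together with Corollary \ref{generic}, this gives the formula of \cite[Corollary 6.10]{BCK} in every positive codimension.

\begin{Cor}
In Theorem \ref{reciprocal}, let the $L_i$ be generic spaces with multiplicities $r_1,\dots,r_k$, and let the $\tilde L_i$ be generic spaces with multiplicities $s_1,\dots,s_l$. Write $m_i=\dim L_i$ and $\tilde m_i=\dim\tilde L_i$. Then for every $n>m+\tilde m$, the variety $X$ has dimension $m+\tilde m$ and degree
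\[
\binom{n-m}{\tilde m}\cdot\frac{1}{r_1!\cdots r_k!}\binom{m}{m_1,\dots,m_r}\cdot\frac{1}{s_1!\cdots s_l!}\binom{\tilde m}{\tilde m_1,\dots,\tilde m_s}.
\]
\end{Cor}

\end{document}
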